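# Optimal ancilla-free circuits for constrained QAOA on the Product Breakdown Structure problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constrained QAOA keeps its state in the span of the feasible solutions. It pays for this with a state preparation that recurs in every mixer. For the Product Breakdown Structure (PBS) problem with $M$ parts and $N$ sites, Zander et al. prepare the uniform superposition of feasible solutions with $O(M^2N)$ gates in depth $O(MN)$, and they run $p$ QAOA layers in depth $O(pMN)$.

In this paper, we prepare the same state exactly, for every tree and without ancillas, with $O(MN)$ gates in depth $O(\log MN)$. Both bounds are optimal. We implement the entire ansatz on the same qubits with $O(pMN^2)$ gates in depth $O(p(N+\log M))$, which is optimal for every fixed $p$. With the Grover mixer and $N\ge4$, the gate count stays optimal up to exponentially many layers. Ancilla-free state preparation of linear size and polylogarithmic depth extends to all chordal constraint graphs. We also solve the PBS problem itself in polynomial time on all trees.

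## 1 Introduction

In this paper, we determine the circuit resources that constrained QAOA needs for the PBS problem. The problem asks for an assignment of the parts of a product to manufacturing sites that minimizes transport costs, subject to constraints given by a tree.

Zander et al. [1] treat it with a variant of QAOA [2, 3] that follows the Grover mixer approach [4]. Their state preparation walks through the tree and resolves conflicts one pair of parts at a time. They bound its depth by $O(MN)$, and their experiments suggest that $O(M+N)$ might be possible. We obtain the bounds in Table 1. Our circuits produce the same states as theirs, so the solution quality is unchanged.

| | Ref. [1] | This paper | Lower bound |
|---|---|---|---|
| State preparation, gates | $O(M^2N)$ | $O(MN)$ | $\Omega(MN)$ |
| State preparation, depth | $O(MN)$ | $O(\log MN)$ | $\Omega(\log MN)$ |
| Either mixer, gates | $O(M^2N)$ | $O(MN)$ | |
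| Grover mixer, depth | $O(MN)$ | $O(\log MN)$ | |
| Local mixer, depth | $O(MN)$ | $O(\log M+\log^2N)$ | |
| $p$ layers, gates | see Section 6 | $O(pMN^2)$ | $\Omega(pMN^2)$ |
| $p$ layers, depth | $O(pMN)$ | $O(p(N+\log M))$ | $\Omega(pN+\log M)$ |

*Table 1: Exact circuits. Ours use no ancillas. The factor $p$ in the lower bounds is proved for the Grover mixer with $N\ge4$ and $p\le2^{\lfloor M/4\rfloor}$. Without it, they hold for both mixers.*

The closest other work concerns permutations of $n$ elements, which correspond to a star tree with $M=N=n$. In one-hot encoding, Bärtschi and Eidenbenz [4] use $O(n^3)$ gates and depth $O(n^2)$ on a line. In binary encoding, the quantum Fisher–Yates shuffle [5] has size and depth $O(n^2\log n)$. Berry et al. [6] reach depth $\tilde O(\log n)$ by sorting random keys, with postselection and a discarded key register. Liu, Childs and Gottesman [7] give a deterministic circuit of depth $\tilde O(\log^3n)$ with $O(n\log n)$ ancillas. Converters between the two encodings appear in [8, 9], the latter with linear size and depth $O(\log^2N)$. Locally acting Grover mixers for product states are studied in [10].

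Our circuits find their workspace inside the one-hot registers, much as idle qubits are borrowed for Dicke states in [11]. Only one bit has to travel along each edge of the tree, which lets us remove the dependence on its height. For the sub-parts of a single part, we adapt the sorting method of [6] using Rényi's representation of order statistics [12]. The gate lower bounds count dimensions, as in [13].

Sections 2 to 4 introduce the problem, the ansatz and its mixers. Section 5 constructs the state preparation and compiles the mixers. Section 6 assembles the full circuit and proves the lower bounds. Section 7 lists open questions and treats chordal graphs, and Appendix A gives the polynomial-time algorithm.

## 2 Product breakdown structure problem

Write $[n]=\{0,\dots,n-1\}$. Let $T$ be a rooted tree with $M\ge2$ nodes, the parts. The children of a node $x$ are called its predecessors and form the set $\mathrm{pred}(x)$. Put $d_x=|\mathrm{pred}(x)|$ and $m=\max_xd_x$, and let $\phi$ be the set of edges $(y,x)$ with $y\in\mathrm{pred}(x)$.

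An assignment $f\colon T\to[N]$ is *feasible* if it is injective on every set $\{x\}\cup\mathrm{pred}(x)$. We assume $N\ge m+1$, so that the set $\mathcal F$ of feasible assignments is nonempty. The task is to minimize

$$C(f)=\sum_{(y,x)\in\phi}c^y_{f(y),f(x)}$$

over $\mathcal F$, where $c^y_{i,j}=c^y_{j,i}>0$.

Making each set $\{x\}\cup\mathrm{pred}(x)$ a clique gives the *conflict graph*. Its proper $N$-colorings are the feasible assignments.

## 3 Quantum Approximate Optimization Algorithm

Each part has a register of $N$ qubits, in which site $i$ is stored as the string $|\underline i\rangle$ with a single 1 at position $i$. Let $\mathcal H^+$ be the span of the feasible assignments, and let

$$|\psi_F\rangle=|\mathcal F|^{-1/2}\sum_{f\in\mathcal F}|f\rangle .$$

With the phase separator $U_P(\gamma)=e^{-i\gamma C}$ and a mixer $U(\beta)$, the state after $p\ge1$ layers is

$$|\psi_p\rangle=U(\beta_p)U_P(\gamma_p)\cdots U(\beta_1)U_P(\gamma_1)|\psi_F\rangle .$$

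All these operators preserve $\mathcal H^+$. We say that a circuit *implements* one of them if the two agree on $\mathcal H^+$.

Circuits consist of arbitrary one- and two-qubit gates with all-to-all connectivity, and contain no measurements. Work qubits start and end in $|0\rangle$. A circuit is *ancilla-free* if it acts only on the $MN$ register qubits. Any unitary on a bounded number of qubits takes $O(1)$ gates on those qubits [14].

We put $\ell=\lceil\log_2N\rceil$, and note that $\ell\le2N/3$. The notation $\mathrm{poly}(\ell)$ means $O(\ell^c)$ for an absolute constant $c$. "Large $N$" means that $N$ exceeds an absolute constant.

## 4 Constrained mixers

Ref. [1] considers two mixers. The first is the Grover mixer

$$U_G(\beta)=1-(1-e^{i\beta})|\psi_F\rangle\langle\psi_F| .$$

The second, which is used in its benchmarks, depends on its state preparation. We therefore describe that preparation as a map from independent digits to assignments.

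Every part $r$ has a digit in $[n_r]$. For the root, $n_r=N$ and the digit is its site. Let $x$ have predecessors $y_0,\dots,y_{d-1}$ with digits $v_0,\dots,v_{d-1}$, where $n_{y_j}=N-1-j$. Put $t_j=N-2-j$, and let $\tau_j$ exchange $t_j$ and $v_j$. The controlled swaps of [1, Algorithms 2 and 3] compute

$$g(y_j)=\tau_0\tau_1\cdots\tau_{j-1}(v_j) \tag{1}$$

and then

$$f(y)=\begin{cases}N-1&\text{if }g(y)=f(x),\\ g(y)&\text{otherwise.}\end{cases} \tag{2}$$

Equation (1) is the Fisher–Yates bijection from digits to injections $\mathrm{pred}(x)\to[N-1]$. Equation (2) identifies $[N-1]$ with $[N]\setminus\{f(x)\}$. Hence the product $S$ of all the swaps maps digit strings bijectively onto $\mathcal F$.

The preparation in [1] is $S$ applied to $\bigotimes_r|u_{n_r}\rangle$, where $|u_n\rangle$ is the uniform superposition over $[n]$. Conjugating one phase gate per register by this preparation gives the *local mixer*

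$$U_{\rm loc}(\beta)=S\bigotimes_r\Big(1-(1-e^{i\beta})|u_{n_r}\rangle\langle u_{n_r}|\Big)S^\dagger . \tag{3}$$

Its action on $\mathcal H^+$ depends only on the bijection (1), (2). We are free to store the digits in binary and to evaluate the bijection by other means.

## 5 State preparation

We work in binary, with the value of each part in the first $\ell$ qubits of its register, and expand to one-hot form at the end. Until then, at least $MN/3$ qubits are free.

> **Algorithm 1: Prepare $|\psi_F\rangle$**
>
> **Input:** The tree $T$, and $M$ registers of $N$ qubits in state $|0\rangle$.
>
> 1. In parallel, prepare $|u_N\rangle$ for the root and, for every $x$, the uniform superposition of injections $g\colon\mathrm{pred}(x)\to[N-1]$.
> 2. Replace $g$ by $f$ according to (2), throughout the tree.
> 3. Convert every register from binary to one-hot form.

### 5.1 Subroutines

We first collect standard tools. Boolean circuits have fan-in two and arbitrary fan-out, and their size includes inputs and outputs.

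**Lemma 1.** *Let $\varphi$ be a bijection between two sets of bit strings. If $\varphi$ and $\varphi^{-1}$ have Boolean circuits of size $s$ and depth $t$, then $|x\rangle|0\rangle\mapsto|\varphi(x)\rangle|0\rangle$ takes $O(s)$ gates and qubits and depth $O(t+\log s)$.*

*Proof.* By [15], the fan-out can be reduced to two, with size $O(s)$ and depth $O(t+\log s)$. Give each gate a fresh qubit and apply Bennett's method [16]: compute $\varphi(x)$, copy it and uncompute, then erase $x$ in the same way using $\varphi^{-1}$. Two layers of swaps move the result into place. ∎

**Lemma 2.** *Let a circuit of size $s$ and depth $t$ prepare $|a\rangle$. Let a Boolean circuit of size $s$ and depth $t$ recognize a set of strings that has probability $w\ge1/4$ in $|a\rangle$. Then the normalized projection of $|a\rangle$ onto this set can be prepared exactly with $O(s)$ gates and qubits in depth $O(t+\log s)$.*

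*Proof.* Add a qubit that is 1 with probability $1/(4w)$, and accept only if it is 1. The acceptance probability is now exactly $1/4$, so one round of amplitude amplification [17] raises it to 1. The reflection about zero uses an AND tree. Finally, flip the added qubit back. ∎

In particular, for $n\le N$, Hadamard gates and a comparison prepare $|u_n\rangle$ in binary with $O(\ell)$ gates. The next lemma is tree contraction [18].

**Lemma 3.** *Let the $n$ nodes of a fixed rooted forest be labeled by elements of a monoid. The products along all root-to-node paths can be computed with $O(n)$ multiplications in $O(\log 2n)$ parallel rounds.*

*Proof.* At least half of the nodes have at most one child. Those among them whose depth has the more frequent parity form an independent set of size at least $n/4$. Remove these nodes, multiply the label of each into that of its child, if any, and recurse. Each removed node then needs at most one multiplication, by the result at its parent. ∎

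We also need to sort $n=O(N)$ words of $O(\ell)$ bits. The AKS network [19] has $O(\log n)$ comparator layers. Let each comparator read its inputs from the most significant bit down, remembering which is larger so far. The cell for one bit in one layer depends only on the previous bit and the previous layer. Sorting therefore has Boolean circuits of size $n\,\mathrm{poly}(\ell)$ and depth $O(\ell)$.

The same bounds hold for a *lookup round*. Here $n$ queries are put to a table of $n$ entries, and each returns the entry with the largest key not exceeding it. Sort entries and queries together, pass each entry on to the queries after it by Lemma 3, and sort back. The multiplication here is a selection and has constant depth.

### 5.2 The three steps

We begin with step 1.

**Lemma 4.** *For $1\le d\le N-1$, the uniform superposition of injections $[d]\to[N-1]$ can be prepared exactly, in binary, with $d\sqrt N\,\mathrm{poly}(\ell)$ gates and qubits in depth $O(\ell)$.*

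*Proof.* If $d^2\le N-1$, then $d$ independent uniform values are distinct with probability at least $1/2$. Sorting tests this, and Lemma 2 applies.

For larger $d$, we use the uniform superposition $|\Pi_n\rangle$ of permutations of $[n]$, where $2\le n<N$. Let $q=e^{-1/n^2}$, and let $K\in[4n^3,8n^3)$ be a power of two. Take $n$ independent keys with $\Pr(k)=(1-q)q^k$ for $k\ge0$. The event $\mathcal E$ that they are distinct and all smaller than $K$ satisfies

$$\Pr(\mathcal E)\ge1-\binom n2(1-q)-nq^K\ge\frac14 . \tag{4}$$

For any $a>0$, the state $\sum_{k<K}a^k|k\rangle$ is a product of one-qubit states. We can thus prepare the keys conditioned on being smaller than $K$, and impose $\mathcal E$ by Lemma 2. Distinct keys correspond bijectively to their ranks together with their sorted list. Both directions are computed by sorting, so Lemma 1 gives

$$|\Pi_n\rangle\otimes|Z\rangle,\qquad |Z\rangle\propto\sum_{0\le z_1<\dots<z_n<K}q^{(z_1+\dots+z_n)/2}|z\rangle .$$

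To erase $|Z\rangle$, we prepare it in a second way. Define gaps $h_j\ge0$ by $z_j=h_1+\dots+h_j+j-1$. Then

$$\sum_jz_j=\binom n2+\sum_j(n-j+1)h_j .$$

Conditioned on distinct keys, the gaps are therefore independent geometric variables, as in [12]. Prepare the product state proportional to

$$\bigotimes_{j=1}^n\ \sum_{h<K}q^{(n-j+1)h/2}|h\rangle .$$

It describes the gaps conditioned on the keys being distinct and all gaps being smaller than $K$. Since $\mathcal E$ implies both conditions, (4) shows that $z_n<K$ has probability at least $1/4$. Impose it by Lemma 2 and pass from $h$ to $z$ by Lemma 1. The prefix sums take depth $O(\ell)$, by Lemma 3 with carry-save addition. This prepares $|Z\rangle$, and the inverse circuit erases it. We obtain $|\Pi_n\rangle$ with $n\,\mathrm{poly}(\ell)$ gates in depth $O(\ell)$.

Now let $n=N-1<d^2$. A permutation corresponds bijectively to its first $d$ entries together with the relative order of the others. Both directions take $O(1)$ sorts and lookup rounds. By Lemma 1, $|\Pi_n\rangle$ becomes the desired state tensored with $|\Pi_{n-d}\rangle$. The second factor is trivial if $n-d\le1$, and otherwise we unprepare it. The size bound follows from $n\le d\sqrt N$. ∎

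Step 2 looks sequential, because (2) refers to the final site of the parent.

**Lemma 5.** *The map $g\mapsto f$ of (2), with the root left unchanged, has an ancilla-free circuit with $O(MN)$ gates and depth $O(\log MN)$.*

*Proof.* Order the non-root nodes from the top down. Split them into at most $\kappa$ consecutive batches of size at most $M'=\lceil M/\kappa\rceil$, for a constant $\kappa$ chosen below, and process the batches in turn.

For $y$ in the current batch, with parent $x$, let $b_y$ indicate whether $g(y)=f(x)$. If $f(x)$ is already available, this is a comparison. Otherwise $x$ is in the same batch, and $g(y)\ne N-1$ gives

$$b_y=[g(y)=g(x)]\wedge\neg b_x .$$

The bits $b_y$ are thus given by path products in the monoid of maps $\{0,1\}\to\{0,1\}$. By Lemma 3, they and the values $f(y)$ have Boolean circuits of size $O(M'\ell)$ and depth $O(\log MN)$. The inverse is local: $g(y)$ equals $f(x)$ if $f(y)=N-1$, and $f(y)$ otherwise.

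Apply Lemma 1, with the parents outside the batch as unchanged inputs. It needs at most $c\ell M'$ qubits for an absolute constant $c$. For $\kappa=\lceil6c\rceil$ this is at most $MN/6+c\ell$, which is at most $MN/3$ unless $MN$ is bounded. In the bounded case the claim is trivial. ∎

In step 3, the output occupies the very qubits that serve as workspace.

**Lemma 6.** *The map $|i\rangle|0^{N-\ell}\rangle\mapsto|\underline i\rangle$, for $i\in[N]$, has a circuit on $N$ qubits with $O(N)$ gates and depth $O(\ell)$.*

*Proof.* We may assume that $N$ is large. Fix $k\ge3$ and put $a=\lceil N/2^k\rceil$. First encode $i$ as $a$ words of $k+1$ bits. Word number $\lfloor i/2^k\rfloor$ consists of a flag 1 and the $k$ low bits of $i$, and all other words are zero.

A binary decoder computes this encoding. For the inverse, the low bits are ORs over the words. To get the high bits, build a binary OR tree over the flags and take, on each level, the OR of all right children. Both circuits have size $O(ka+\ell)$ and depth $O(\ell)$.

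Lemma 1 thus needs at most $c(ka+\ell)$ qubits, with $c$ independent of $k$. Choose the constant $k$ so that $ck/2^k\le1/2$. Then the circuit fits into $N$ qubits.

Move each word into its own block of $2^k$ qubits, treating the last two blocks as one. A unitary of bounded size on each block expands a flagged word to one-hot form and leaves zero unchanged. ∎

**Theorem 1.** *For every tree and every $N\ge m+1$, Algorithm 1 prepares $|\psi_F\rangle$ exactly by an ancilla-free circuit with $O(MN)$ gates and depth $O(\log MN)$.*

*Proof.* For large $N$, the circuit of Lemma 4 for $\mathrm{pred}(x)$ has $O(d_xN)$ gates and fits into two thirds of the $d_xN$ qubits of these parts. For bounded $N$, use a unitary on their $d_x\ell\le2d_xN/3$ data qubits instead. The root is treated likewise. So step 1 runs in parallel over the tree, in depth $O(\ell)$. Steps 2 and 3 map the resulting strings bijectively onto $\mathcal F$, at the cost given by Lemmas 5 and 6. ∎

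### 5.3 Reducing mixer requirements

A mixer has to act correctly on every feasible state, and it has to find its workspace there as well.

**Theorem 2.** *Both mixers have ancilla-free implementations with $O(MN)$ gates. The depth is $O(\log MN)$ for $U_G(\beta)$ and $O(\log M+\log^2N)$ for $U_{\rm loc}(\beta)$.*

*Proof.* In both cases, we begin by undoing steps 3 and 2 of Algorithm 1, and we end by redoing them. In between, the registers hold the root site and the injections $g$ in binary, and all other qubits are zero.

*Grover mixer.* Let $V$ be the circuit of step 1. Including the data qubits, it acts on $w\le2MN/3$ qubits. Apply $V^\dagger$, then the phase $e^{i\beta}$ if these $w$ qubits are all zero, then $V$. A ternary AND tree tests the condition with at most $w/2\le MN/3$ work qubits, which $V$ leaves free. The result is $1-(1-e^{i\beta})V|0\rangle\langle0|V^\dagger$, as required.

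*Local mixer.* We show that (1) and its inverse have Boolean circuits of size $d\,\mathrm{poly}(\ell)$ and depth $O(\ell^2)$. For parallel evaluation of the shuffle, compare [20].

To compute $g(y_j)$, follow $v_j$ through $\tau_{j-1},\dots,\tau_0$. When $\tau_i$ is reached, the current value is smaller than $t_i$. It changes only if it equals $v_i$, and then it becomes $t_i$. Let $\lambda(z,j)$ be the largest $i<j$ with $v_i=z$, if there is one. The changes occur at

$$i_1=\lambda(v_j,j),\qquad i_{k+1}=\lambda(t_{i_k},i_k).$$

A lookup round with keys $(v_i,i)$ finds all these links. Pointer doubling finds the last index $i$ of every chain in $O(\ell)$ further rounds. Then $g(y_j)=t_i$, or $g(y_j)=v_j$ if the chain is empty.

For the inverse, put $\pi_j=\tau_j\cdots\tau_{d-1}$. Then $\pi_0(t_j)=g(y_j)$ and $\pi_j(t_j)=v_j$. Moreover, $\pi_{j+1}=\tau_j\pi_j$ arises from $\pi_j$ by deleting $t_j$ from its cycle. Hence $v_j$ is the first entry not exceeding $t_j$ in

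$$\pi_0(t_j),\ \pi_0^2(t_j),\ \dots$$

All earlier entries are among $t_0,\dots,t_{j-1}$, where $\pi_0$ is known from $g$. We may therefore treat the points outside $\{t_0,\dots,t_{d-1}\}$ as fixed. By doubling, tabulate for each $t_i$ and each $k\le\ell$ the point reached after $2^k$ steps and the least point entered on the way. Starting at $t_j$, for $k=\ell,\dots,0$, take the jump of length $2^k$ whenever its least point exceeds $t_j$. One more step gives $v_j$. For all $j$ together, this takes $O(\ell)$ lookup rounds.

By Lemma 1 we can now pass from $g$ to the digits and back. On the digits, each factor of (3) is a phase on the zero state conjugated by the preparation of $|u_{n_r}\rangle$, and takes $O(\ell)$ gates. For large $N$, all of this fits into the registers concerned. For bounded $N$, it is a unitary on boundedly many qubits for each set $\mathrm{pred}(x)$ and for the root. ∎

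## 6 Implementation and resource bounds

It remains to compile the phase separator. Applied term by term, it has depth $\Omega(mN)$, because all predecessors compete for the qubits of their parent.

**Theorem 3.** *For either mixer and all costs and angles, $|\psi_p\rangle$ is prepared exactly by an ancilla-free circuit with $O(pMN^2)$ gates and depth $O(p(N+\log M))$.*

*Proof.* By Theorems 1 and 2, it suffices to implement $U_P(\gamma)$ with $O(MN^2)$ gates in depth $O(N)$. It consists of a controlled phase between qubit $i$ of $y$ and qubit $j$ of $x$, for every $(y,x)\in\phi$ and $i\ne j$. The sets $\{x\}\cup\mathrm{pred}(x)$ are disjoint for nodes $x$ whose depths have the same parity. So we use two rounds and consider one such set. For $N<6$ it has boundedly many qubits.

For $N\ge6$, split the register of each predecessor into two halves. Three qubits of a one-hot register have only four possible values and can be compressed into two. Doing this in one half frees $\lfloor N/6\rfloor\ge N/12$ qubits per predecessor.

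Copy that many qubits of $x$ into every predecessor, by CNOT trees of depth $O(\log N)$. Apply the phases between each copy and the uncompressed half. These gates form a bipartite graph of degree at most $N$, so they fit into $N$ layers. Then undo the copying and the compression. At most 24 such passes cover all pairs. ∎

### 6.1 Lower bounds

We now show that these resources are necessary. "Almost all" refers to Lebesgue measure.

**Theorem 4.** *The following hold for every tree and for exact circuits with any number of ancillas.*

1. *Preparing $|\psi_F\rangle$ requires at least $MN/2$ gates and depth at least $\frac12\log_2(MN)$.*
2. *For either mixer and almost all costs and angles, preparing $|\psi_p\rangle$ requires $\Omega(MN^2)$ gates and depth $\Omega(\log MN)$.*
3. *For the Grover mixer, $N\ge4$, $p\le2^{\lfloor M/4\rfloor}$, and almost all costs and angles, it requires $\Omega(pMN^2)$ gates.*

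*Consequently, ancilla-free circuits need depth $\Omega(N+\log M)$ in case 2 and $\Omega(pN+\log M)$ in case 3.*

*Proof.* Every qubit of $|\psi_F\rangle$ is 1 with probability $1/N$, so some gate must act on it. This gives the gate bound in claim 1.

Let $f$ be uniform on $\mathcal F$, and let $r,s$ have distance $t\ge0$ in the conflict graph. Each inner vertex of a shortest path between them separates the earlier vertices of the path from the later ones. So $f$ is a Markov chain along this path, and by symmetry each step moves to a uniformly chosen different site. Hence

$$\Pr\big(f(r)=i,\ f(s)=j\big)-\frac1{N^2}=\frac1N\Big(\frac{-1}{N-1}\Big)^t\Big(\delta_{ij}-\frac1N\Big)\ne0 .$$

All $MN$ qubits are thus pairwise correlated. In depth $D$, the backward light cone of a qubit meets those of at most $4^D$ qubits, itself included. This proves claim 1.

In $|\psi_p\rangle$, these probabilities and covariances are analytic in the costs and angles, and nonzero when all angles vanish. So the bounds of claim 1 hold for almost all $|\psi_p\rangle$. Only the gate bounds for $N\ge4$ remain.

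*The space of cost functions.* Let $L$ be the linear span of all cost functions on $\mathcal F$. We claim that

$$\dim L\ge(M-1)N(N-3)/4 . \tag{5}$$

Symmetric real tables with zero diagonal and zero row sums form a space of dimension at least $N(N-3)/2$. For such a table, $C_y=c^y_{f(y),f(x)}$ has mean zero conditioned on all sites other than those of the proper descendants of $x$. Terms with different parents are therefore orthogonal.

For siblings $y\ne y'$, the zero row sums give $\mathbb E[C_yC_{y'}]=-\langle c^y,c^{y'}\rangle/(N-2)$, where the inner product averages over pairs $i\ne j$. For $k$ siblings it follows that

$$\mathbb E\Big(\sum_yC_y\Big)^2=\frac{(N-1)\sum_y\|c^y\|^2-\big\|\sum_yc^y\big\|^2}{N-2}\ge\frac{N-1-k}{N-2}\sum_y\|c^y\|^2 .$$

Use only $\min(d_x,N-2)\ge d_x/2$ predecessors of each $x$. The map from their tables to $L$ is then injective, which proves (5).

*From rank to gates.* Replace each $e^{-i\gamma_tc^y_{i,j}}$ by a complex variable $z_{t,y,\{i,j\}}$, and each $e^{i\beta_t}$ by a variable $b_t$. Then $|\psi_p\rangle$ is a value of a polynomial map $\Psi(z,b)$. Suppose that its Jacobian has rank $R$ at some point, and let $16s<R$.

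Up to renaming ancillas, circuits with at most $s$ gates have finitely many layouts. For each layout, the output is polynomial in at most $16s$ matrix entries. All outputs thus lie in a complex algebraic set of dimension at most $16s$, which cannot contain the image of $\Psi$. So some polynomial $P$ vanishes on this set while $P\circ\Psi\ne0$.

Substituting the exponentials back into $P\circ\Psi$ gives an analytic function of $(c,\beta,\gamma)$. It is not identically zero: for rationally independent $\gamma_t$, distinct monomials become exponentials of distinct linear forms in $(c,\beta)$, and these are linearly independent. Its zero set is therefore null, and almost all $|\psi_p\rangle$ need at least $R/16$ gates.

At the point where all variables equal 1, the derivatives in the variables $z_1$ of the first layer span $L|\psi_F\rangle$. With (5), this proves claim 2.

*Growth with $p$.* We may assume $M\ge4$, since otherwise $p=1$. Let $D(z_t)$ be the diagonal operator that replaces $U_P(\gamma_t)$. For the Grover mixer, induction gives

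$$\Psi=\sum_{t=0}^p\alpha_tD(\zeta_t)|\psi_F\rangle .$$

Here $\zeta_t=z_p\cdots z_{t+1}$ entrywise, $\alpha_0=1$, and $\alpha_t=(b_t-1)\langle\psi_F|D(z_t)|\psi_{t-1}\rangle$ with $|\psi_0\rangle=|\psi_F\rangle$. For generic $\zeta_0,\dots,\zeta_{p-1}$ and $\alpha_1,\dots,\alpha_p$, we can solve rationally for $z$, and then for $b_1,\dots,b_p$ in turn. Indeed, the overlaps do not vanish identically, as they equal 1 when $\zeta=1$ and $\alpha_1=\dots=\alpha_p=0$. Differentiating in the $\zeta_t$ shows that we can take

$$R\ge\dim\sum_{t=0}^{p-1}D(\zeta_t)L\qquad\text{for generic }\zeta . \tag{6}$$

Let $T'$ consist of the first $\lceil M/2\rceil$ nodes in breadth-first order, and let $L'\subset L$ be the span of its cost functions. Each feasible assignment of $T'$ has $\prod_{y\notin T'}n_y$ extensions to $T$. Of any two consecutive nodes, at least one has $n_y\ge2$, so there are at least $2^{\lfloor M/4\rfloor}\ge p$ extensions.

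The entry of $D(\zeta_t)$ at $f$ is a monomial recording the pairs $\{f(y),f(x)\}$ on all edges. Together with the root site, these pairs determine $f$. Different extensions therefore have different monomials. For generic $\zeta$, the $p$ functions $D(\zeta_t)$ are thus linearly independent on every set of extensions.

Functions in $L'$ are constant on each such set. Hence the sum of the spaces $D(\zeta_t)L'$ is direct. Now (6), and (5) applied to $T'$, give $R\ge p\dim L'=\Omega(pMN^2)$.

The last assertion follows because a layer of an ancilla-free circuit has at most $MN$ gates. ∎

Ref. [1] quotes $O(M^2N)$ gates for the phase separator and $O(pM^2N)$ in total. Claim 2 with $p=1$ shows that this count can hold for general costs only when $N=O(M)$.

## 7 Conclusion and outlook

We have determined the exact-preparation size and depth of the PBS state up to constant factors, and likewise the size and ancilla-free depth of constrained QAOA with any fixed number of layers. The state preparation and the mixers do not depend on the costs. They apply equally to NP-hard objectives on the same feasible sets, such as the traveling salesman and quadratic assignment problems.

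The results are asymptotic, and we report no benchmarks. The following questions remain open:

- Can the constants be made small? Those of the AKS network are large, and we claim no gain at the instance sizes simulated in [1].
- Does claim 3 of Theorem 4 hold for the local mixer, or for approximate preparation?
- Is the term $p\log M$ in Theorem 3 necessary? It matters only when $N=o(\log M)$.

### 7.1 Chordal constraints

Ref. [1] proposes carrying its method over to other constraints. We do so for every *chordal* conflict graph, that is, every graph without an induced cycle of length at least four. This class contains the PBS conflict graphs and the interval graphs that arise in scheduling.

**Theorem 5.** *Let $G$ be a chordal graph on $M\ge2$ vertices with no clique larger than $N$, where $N\ge2$. The uniform superposition of its proper $N$-colorings in one-hot form, and the corresponding Grover mixer, have exact ancilla-free circuits with $O(MN)$ gates and depth $\mathrm{poly}(\ell)\log M$.*

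*Proof.* Order the vertices so that the earlier neighbors of each $v$ form a clique $Q_v$ [21]. Let the parent $v^-$ be the last vertex of $Q_v$, or a dummy root if $Q_v$ is empty. In the first case, $Q_v\subset Q_{v^-}\cup\{v^-\}$. Fix one proper coloring $\chi$, and give $v$ a digit $a_v\in A_v=[N]\setminus\chi(Q_v)$.

*The bijection.* Starting from the identity at the dummy root, define permutations and colors by

$$\sigma_v=\sigma_{v^-}\circ(\chi(v)\ \ a_v),\qquad f(v)=\sigma_{v^-}(a_v). \tag{7}$$

The transposition fixes $\chi(Q_v)$. By induction, $\sigma_v(\chi(u))=f(u)$ for all $u\in Q_v\cup\{v\}$. As $a_v$ runs through $A_v$, the color $f(v)$ therefore runs through $[N]\setminus f(Q_v)$. So $a\mapsto f$ is a bijection onto the proper colorings.

Given $a$, the $\sigma_v$ are path products in the symmetric group. Given $f$, they come from path products in another monoid. View $\sigma$ as a perfect matching between $N$ arguments and $N$ colors. Step (7) joins $\chi(v)$ to $f(v)$, and joins their former partners to each other. This is the action of an element of the Brauer monoid. That monoid consists of the perfect matchings on an input copy and an output copy of the $2N$ points, multiplied by gluing, following paths and dropping closed loops. Our element joins $\chi(v)$ to $f(v)$ in each copy and passes all other points straight through. Finally, $a_v=\sigma_{v^-}^{-1}(f(v))$.

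In both monoids, a multiplication takes $O(\ell)$ lookup rounds by pointer doubling.

*Large $N$.* A full table for every vertex would not fit, so we keep only some. Let $B$ be a fixed power of $\ell$. Mark every vertex whose depth is a multiple of $B$ and which has a descendant $B$ levels further down. At most $M/B$ vertices are marked. Every vertex has a marked proper ancestor or the dummy root within $2B$ levels.

The product of the $B$ steps above a marked vertex involves only $O(B)$ points. Compute it on these points with $\mathrm{poly}(B,\ell)$ gates, and expand it to a full table by a lookup round. Lemma 3 then gives $\sigma_u$ for all marked $u$.

For any vertex $v$, let $u$ be its nearest marked proper ancestor, or the dummy root. The steps from $u$ to $v$ involve at most $4B$ pairs of $\sigma_u$. In the forward direction, these are the pairs containing $\chi(w)$ or $a_w$ for some $w$ on the path. In the inverse direction, they are the pairs containing $\chi(w)$ or $f(w)$. Look them up and carry out the steps on this short list, with $\mathrm{poly}(B,\ell)$ gates.

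The table addressed by each lookup is known in advance, and the identity at the dummy root needs no table. Serving up to $N$ queries per copy of a table takes at most $4BM/N+M/B$ parallel lookup rounds. Both directions thus have Boolean circuits of depth $\mathrm{poly}(\ell)\log M$ and size

$$M\,\mathrm{poly}(B,\ell)+O(MN\ell^c/B),$$

with $c$ independent of $B$. For $B=\ell^{c+1}$, this is $o(MN)$ as $N\to\infty$, uniformly in $M$. So the circuit of Lemma 1 fits into the free qubits.

*Bounded $N$.* Process the vertices in a constant number of batches, as in Lemma 5. Whenever $v^-$ lies in an earlier batch, replace $\sigma_{v^-}$ in (7) by the lexicographically first permutation that maps $\chi(u)$ to $f(u)$ for all $u\in Q_v$. The proof of bijectivity is unchanged. The monoids have bounded size, so Lemma 3 gives circuits of linear size and logarithmic depth for each batch.

*The circuits.* Prepare $|u_{|A_v|}\rangle$ in each register and relabel its support as $A_v$. For this, convert to one-hot form by Lemma 6, permute the qubits and convert back. Then apply $a\mapsto f$ and convert to one-hot form. The Grover mixer follows as in Theorem 2, with $V$ the preparation of the states $|u_{|A_v|}\rangle$. ∎

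## A Classical optimization

The dynamic program of [1] takes time $O(MN^{m+1})$, which led its authors to single out stars and bushy trees as classically difficult. Solving a matching problem at each node removes this difficulty. The device is known from subtree isomorphism [22] and tree labeling [23].

**Theorem 6.** *Every PBS instance can be solved exactly with $O(MN(N+m^2))$ arithmetic operations, which is linear in the input size when $m\le\sqrt N$. With bounded error, a quantum algorithm needs only $O(MN^{3/2}\sqrt m\,\log MN)$ queries to the cost tables, whereas computing the optimal cost classically needs $\Omega(MN^2)$.*

*Proof.* Let $J_x(i)$ be the optimal cost of the subtree at $x$, given $f(x)=i$. It is zero at leaves, and otherwise

$$J_x(i)=\min_j\sum_{y\in\mathrm{pred}(x)}\Big(c^y_{j(y),i}+J_y(j(y))\Big),$$

where $j$ runs over the injections $\mathrm{pred}(x)\to[N]\setminus\{i\}$. This is an assignment problem with $d=d_x$ rows and $N-1$ columns.

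It suffices to keep the $d$ smallest entries of each row. If a row uses another entry, then one of its $d$ best columns is unused, and moving there does not raise the cost. Selecting these entries takes $O(dN)$ operations.

On the remaining $d^2$ entries, the Hungarian method performs $d$ shortest-path searches. Each scans at most $d$ rows and keeps track of the matched columns and the best free one, in $O(d^2)$ operations. Summing $O(d_xN+d_x^3)$ over $x$ and $i$ gives the first bound. The stored matchings yield an optimal assignment from the root down.

The costs are read only during the selection. The $d$ smallest of $N$ values can be found with $O(\sqrt{dN})$ quantum queries [24], and $O(\log MN)$ repetitions reduce the error to $1/(3MN)$. There are fewer than $MN$ rows in total, which gives the second bound.

For the last bound, let all costs lie in $\{1,2\}$. Every pair of distinct sites occurs on every edge in some feasible assignment. The optimal cost is thus below $2(M-1)$ exactly when one of the $(M-1)\binom N2$ entries equals 1. Deciding this takes $\Omega(MN^2)$ randomized queries. ∎
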